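\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\QGr}{QGr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hinj}{h-inj}
\DeclareMathOperator{\hproj}{h-proj}
\DeclareMathOperator{\colim}{colim}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\uExt}{\underline{\operatorname{Ext}}}
\newcommand{\RHom}{\mathbf{R}\uHom}
\newcommand{\Rw}{\mathbf{R}\omega}
\newcommand{\D}{\mathrm{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
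\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Ltensor}{\overset{\mathbf{L}}{\otimes}_{\cA}}

\title[Noncommutative kernels by localization]{Kernels for noncommutative projective schemes by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{noncommutative projective schemes, derived categories, dg-categories, Fourier--Mukai transforms}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ballard and Farman that describes continuous functors between two noncommutative projective schemes by kernels on their product. The proof assumes that the structure sheaf of the source is compact, a property that the original proof also uses but does not fully justify. We show that this property is equivalent to the conclusion of the theorem, and that it holds in finite cohomological dimension. No homological hypothesis on the target is needed.
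\end{abstract}

\maketitle

\section{Introduction}

The first theorem about kernels is that of Eilenberg and Watts \cite{Ei,Wa}.

\begin{theorem}
Let $A$ and $B$ be rings. A right exact functor from $A$-modules to $B$-modules that commutes with direct sums is isomorphic to $P\otimes_A-$ for some bimodule $P$.
\end{theorem}

To globalize this, one passes to derived categories and keeps track of their dg-enhancements. To\"en constructed an internal Hom for dg-categories, and computed its continuous part $\RHom_c$ for schemes \cite[Section 8.3]{To}.

\begin{theorem}
Let $X$ and $Y$ be quasi-compact separated schemes over a field $k$, and let $L_{\mathrm{qcoh}}$ denote the dg derived category of quasi-coherent sheaves. There is a quasi-equivalence
\[
L_{\mathrm{qcoh}}(X\times_kY)\simeq\RHom_c(L_{\mathrm{qcoh}}(X),L_{\mathrm{qcoh}}(Y)).
\]
\end{theorem}

In the geometry of Artin and Zhang \cite{AZ}, the sheaves on the projective scheme of a graded algebra $A$ form the category $\QGr A$ of graded modules modulo torsion. It comes with a quotient functor $\pi_A$ and a right adjoint $\omega_A$. A kernel is an object $P$ of $\D(\QGr A^\op\otimes_kB)$, and its integral transform is
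\[
\Phi_P(M)=\pi_B\bigl(\Rw_{A^\op\otimes_kB}P\Ltensor\Rw_AM\bigr).
\]
The main theorem of Ballard and Farman \cite[Section 4.4]{BF} carries To\"en's statement over to this setting when $A$ and $B$ form a \emph{delightful couple}: both are Ext-finite, are Noetherian on both sides, and satisfy $\chi^\circ$ on both sides (Definition~\ref{def:conditions}). We will also need a name for the following condition.
\begin{equation}\tag{C}
\text{The functors $\Rw_A$ and $\Rw_{A^\op}$ commute with coproducts.}
\end{equation}
It says that the structure sheaf is a compact object on each side. Our result is the following.

\begin{theorem}\label{thm:intro}
Let $A$ and $B$ be finitely generated connected graded $k$-algebras, and assume that $A$ satisfies $\chi^\circ$ on both sides.
\begin{enumerate}
\item If $A$ satisfies \textup{(C)}, there is a natural quasi-equivalence
\[
F\colon\hinj(\QGr A^\op\otimes_kB)\to\RHom_c(\hinj(\QGr A),\hinj(\QGr B))
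\]
such that $H^0(F(P))\cong\Phi_P$ for every $P$.
\item Conversely, if such a quasi-equivalence exists and $\dim_kB=\infty$, then $A$ satisfies \textup{(C)}.
\end{enumerate}
\end{theorem}

If $\dim_kB<\infty$, both sides of $F$ are zero and there is nothing to prove.

The role of (C) needs to be stated plainly. In \cite{BF} the conclusion of (1) is asserted for every delightful couple. Condition (C) is used in the proof there, but is not listed as a hypothesis, because it is taken to follow from Ext-finiteness \cite[Section 3.1]{BF}. If that step is granted, (1) contains the whole theorem of \cite{BF}. However, the result cited for the step, \cite[Lemma 4.3]{VdB}, concerns modules and not unbounded complexes, and Ext-finiteness alone does not imply (C); see Remark~\ref{rem:sierra}.

We prove (C) for Noetherian algebras of finite cohomological dimension. \emph{We do not prove it for every delightful algebra, and we do not know whether it always holds.} Part (2) shows that no proof can avoid it. Thus Theorem~\ref{thm:intro} establishes the assertion of \cite{BF} for every delightful couple for which that assertion is true. An exception would be a Noetherian algebra of infinite cohomological dimension. Whether one exists is a question of Stafford and Van den Bergh \cite[p.~194]{SV}, and to our knowledge it is open.

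The proof in \cite{BF} presents three categories by compact generators and compares the morphisms between those generators. This takes a duality functor, a trace map, a K\"unneth formula, and a study of how the derived saturation functors compose on bimodules. We use none of these. Instead we regard both sides of $F$ as full subcategories of the derived category of bimodules, so that it only remains to compare their objects. One triangle, which decomposes the diagonal bimodule, does this.

Several ingredients are borrowed. The symmetry of that triangle goes back to Van den Bergh \cite[Corollary 4.8]{VdB}. Vyas and Yekutieli \cite{VY} developed it further and computed derived torsion by tensoring with a bimodule. Its use to make a tensor product vanish is in \cite[Section 4.1]{BF}. The description of functors between localizations of module categories rests on \cite{To,Dr}, and is treated in general by Lowen and Ramos Gonz\'alez \cite{LRG}.

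\subsection{Conventions}
Throughout, $k$ is a field and $A$, $B$ are finitely generated connected graded $k$-algebras. Modules are graded, and are left modules unless we say otherwise. We use \emph{weight} for the internal grading, with $M(u)_n=M_{u+n}$, and \emph{degree} for the homological one. Complexes are unbounded. A functor is \emph{continuous} if it commutes with coproducts. Large dg-categories are treated as small ones in a larger universe, as in \cite{To}. References to \cite{BF} are to the arXiv version of September 2017.

\section{Background on DG-Categories}

We work in the homotopy category of dg-categories over $k$, and call its isomorphisms quasi-equivalences. Its internal Hom is $\RHom(\cC,\cY)$, whose objects are the \textbf{quasi-functors}. A quasi-functor $G$ induces a functor $H^0(G)$, and $\RHom_c(\cC,\cY)$ is the full dg-subcategory of those $G$ for which $H^0(G)$ is continuous. A morphism in $H^0\RHom(\cC,\cY)$ is invertible if it is invertible at each object of $\cC$. If $\cY$ is pretriangulated, so is $\RHom(\cC,\cY)$.

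We use two general theorems. In the first, $\hproj(\cB)$ is the dg-category of h-projective dg $\cB$-modules.

\begin{theorem}[{\cite[Sections 6 and 7]{To}, \cite[Corollary 4.2]{CS1}}]\label{thm:toen}
Let $\cC$ and $\cB$ be dg-categories.
\begin{enumerate}
\item $\RHom(\cC,\hproj(\cB))$ is quasi-equivalent to $\hproj(\cC^\op\otimes_k\cB)$. So its homotopy category consists of the dg-functors from $\cC$ to dg $\cB$-modules, with objectwise quasi-isomorphisms inverted.
\item A quasi-fully faithful dg-functor $\cY\to\cY'$ identifies $\RHom(\cC,\cY)$ with the full dg-subcategory of $\RHom(\cC,\cY')$ of quasi-functors with values in the essential image of $H^0(\cY)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6.2]{Dr}}]\label{thm:drinfeld}
Let $\cC$, $\cC'$, $\cY$ be pretriangulated, and let $q\colon\cC\to\cC'$ be a quasi-functor such that $H^0(q)$ is a Verdier quotient functor. Composition with $q$ identifies $\RHom(\cC',\cY)$ with the full dg-subcategory of $\RHom(\cC,\cY)$ of quasi-functors that annihilate the kernel of $H^0(q)$.
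\end{theorem}

For a Grothendieck category $\cG$, let $\hinj(\cG)$ be the dg-category of K-injective complexes. It is a model for the dg-quotient of all complexes by the acyclic ones, so exact functors induce quasi-functors between these dg-categories.

\section{Background on noncommutative projective schemes}

\subsection{Localization and conditions}\label{sub:loc}

Let $\cS$ be a localizing subcategory of a Grothendieck category $\cG$. The quotient functor $\pi\colon\cG\to\cG/\cS$ is exact, and it has a right adjoint $\omega$ with $\pi\omega\cong\id$ \cite[Chapter III]{Ga}. Call a complex \textbf{torsion} if its cohomology lies in $\cS$. Call it \textbf{local} if every morphism to it in $\D(\cG)$ from a torsion complex is zero. A complex that is both torsion and local is zero.

Since $\pi$ is exact, $\omega$ preserves K-injective complexes. It therefore gives a fully faithful dg-functor $\hinj(\cG/\cS)\to\hinj(\cG)$, with $\pi\omega\cong\id$ as quasi-functors. It follows that $\pi\colon\D(\cG)\to\D(\cG/\cS)$ is a continuous Verdier quotient functor whose kernel consists of the torsion complexes, and that the essential image of $\Rw$ consists of the local complexes. Put $L=\Rw\circ\pi$. Up to isomorphism, $M\to LM$ is the only morphism from $M$ to a local complex that has torsion cone. In particular, $\Rw$ is continuous if and only if $L$ is, and if and only if local complexes are closed under coproducts.

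An $A$-module is torsion if each of its elements is killed by some $A_{\geq n}$. Because $A$ is finitely generated, these modules form a localizing subcategory of the category $\Gr A$ of all modules. The quotient is $\QGr A$. We have $H^i(\Rw M)_u=\Hom(\pi A(-u),M[i])$, so $\Rw_A$ is continuous exactly when $\pi A$ is compact in $\D(\QGr A)$.

\begin{definition}\label{def:conditions}
A graded vector space is \textbf{right limited} if it vanishes in all large weights. We say that $A$ satisfies \textbf{$\chi^\circ$ on both sides} if $\uExt^i_A(k,A)$ and $\uExt^i_{A^\op}(k,A)$ are right limited for every $i$. We say that $A$ is \textbf{Ext-finite} if every $\uExt^i_A(k,k)$ is finite-dimensional. It has \textbf{finite cohomological dimension} if there is a $d$ such that $\mathbf R^i\omega$ vanishes on $\QGr A$ and on $\QGr A^\op$ for all $i>d$.
\end{definition}

The next fact is standard; compare \cite[Section 4]{BV}.

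\begin{proposition}\label{prop:cd}
If $A$ is Noetherian on both sides and has finite cohomological dimension, then $A$ satisfies \textup{(C)}.
\end{proposition}

\begin{proof}
If $J$ is an acyclic complex of injectives in $\QGr A$, with cycles $Z^n$, then $H^n(\omega J)=\mathbf R^{d+1}\omega(Z^{n-d-1})=0$. Hence $\Rw$ can be computed on any complex of injectives. The objects $\pi A(u)$ are Noetherian generators of $\QGr A$. So coproducts of injectives are injective, and $\omega$ commutes with coproducts. The same holds for $A^\op$.
\end{proof}

By \cite[Theorem 6.3]{VdB}, every Noetherian algebra with a balanced dualizing complex therefore satisfies both (C) and $\chi^\circ$ on both sides. This covers the quantum projective spaces and their hypersurfaces that serve as examples in \cite{BF}. It is also the hypothesis under which Mizuno \cite{Mi} uses these kernels.

\begin{remark}\label{rem:sierra}
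Sierra \cite[Section 9]{Si} constructs an idealizer ring $A$ that is right Noetherian, hence Ext-finite, and has infinite cohomological dimension. Here $\QGr A^\op$ is the category of quasi-coherent sheaves on a projective variety, and $\pi A$ corresponds to the ideal sheaf of a singular point. That sheaf is not a perfect complex, so it is not compact \cite[Theorem 3.1.1]{BV}, and (C) fails. The ring is not left Noetherian, so it is not delightful.
\end{remark}

\subsection{Bimodules}

Let $C=A^\op\otimes_kB$, graded by $\mathbb Z^2$. A \textbf{bimodule} is an object $P=\bigoplus P_{u,v}$ of $\Gr C$. Each $P_{u,*}$ is a left $B$-module and each $P_{*,v}$ is a right $A$-module.

Let $\cA$ be the full subcategory of $\Gr A$ on the objects $A(u)$. Then $A$-modules are the same as $\cA$-modules, and $N\otimes_\cA M$ is the weight zero part of $N\otimes_AM$. \emph{From now on an undecorated $\otimes$ means $\Ltensor$.} We have $P\otimes A(u)=P_{u,*}$, and in this way complexes of bimodules are the same as dg-functors from $\cA$ to complexes of $B$-modules. The unit for $\otimes$ is the \textbf{diagonal} $A$-$A$-bimodule $\Delta$, with $\Delta_{u,v}=A_{u+v}$.

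A bimodule is \textbf{torsion} if each of its elements is killed by some $A_{\geq n}\otimes_kB_{\geq n}$. These form a localizing subcategory, with quotient $\QGr C$. So Section~\ref{sub:loc} gives us torsion and local complexes of bimodules.

There are also one-sided notions. A complex $P$ is \textbf{left torsion}, or \textbf{left local}, if every $P_{u,*}$ is torsion, or local. We define \textbf{right torsion} and \textbf{right local} using the $P_{*,v}$. A torsion bimodule becomes right torsion modulo its largest left torsion submodule. Hence the torsion bimodules are the Serre subcategory generated by the two one-sided kinds, which is the definition in \cite{BF}.

\begin{lemma}\label{lem:onesided}
A complex of bimodules $P$ is left local if and only if $\Hom(T,P)=0$ in $\D(\Gr C)$ for every left torsion $T$. Every $P$ lies in a triangle $P'\to P\to P''$ with $P'$ left torsion and $P''$ left local. The same statements hold on the right.
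\end{lemma}

\begin{proof}
For a complex $E$ of $B$-modules, adjunction gives
\[
\Hom(E\otimes_kA(-u),P)=\Hom(E,P_{u,*}).
\]
So $P$ is left local exactly when it is right orthogonal to all $E\otimes_kA(-u)$ with $E$ torsion. These complexes are left torsion, and they generate every left torsion $T$ under shifts, cones and coproducts. Indeed, $\Delta$ is so generated by the free bimodules $A(s)\otimes_kA(t)$, and hence $T=T\otimes\Delta$ is so generated by the $T_{s,*}\otimes_kA(t)$. The triangle now comes from Section~\ref{sub:loc}, applied to the localizing subcategory of left torsion bimodules.
\end{proof}

\subsection{The diagonal}

This is the only place where $\chi^\circ$ is used directly. The following lemma is essentially \cite[Corollary 3.6]{AZ}.

\begin{lemma}\label{lem:chi}
Let $X\to A\to LA$ be the localization triangle of the left module $A$. If every $\uExt^i_A(k,A)$ is right limited, then so is every $H^i(X)$.
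\end{lemma}

\begin{proof}
We have $H^i(X)=0$ for $i<0$, and $\uExt^i(k,X)=\uExt^i(k,A)$ because $LA$ is local. Assume the claim in degrees below $i$, and let $X^{<i}$ be the canonical truncation. In the exact sequence
\[
\uExt^i(k,X)\to\uHom(k,H^i(X))\to\uExt^{i+1}(k,X^{<i}),
\]
the last term is right limited, since $k$ has a free resolution generated in nonnegative weights. So the socle of $H^i(X)$ is right limited. In a torsion module, every nonzero homogeneous element has a nonzero multiple in the socle, of at least the same weight. Thus $H^i(X)$ is right limited.
\end{proof}

\begin{proposition}\label{prop:diagonal}
If $A$ satisfies $\chi^\circ$ on both sides, there is a triangle of complexes of $A$-$A$-bimodules
\[
\Gamma\to\Delta\to Q
\]
in which $\Gamma$ is both left and right torsion, and $Q$ is both left and right local.
\end{proposition}

\begin{proof}
Let $\Gamma\to\Delta\to Q$ and $\Gamma'\to\Delta\to Q'$ be the left and right triangles of Lemma~\ref{lem:onesided}. Since $\Delta_{u,*}=A(u)$, we have $\Gamma_{u,*}\cong X(u)$. By Lemma~\ref{lem:chi}, $H^i(\Gamma)_{u,v}\cong H^i(X)_{u+v}$ vanishes for large $u+v$. So $\Gamma$ is right torsion too. Symmetrically, $\Gamma'$ is left torsion. By Lemma~\ref{lem:onesided}, each of $\Gamma\to\Delta$ and $\Gamma'\to\Delta$ is then terminal among morphisms to $\Delta$ from complexes that are both left and right torsion. Hence they are isomorphic, and $Q\cong Q'$.
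\end{proof}

\section{Derived Morita Theory for Noncommutative Projective Schemes}

In this section $A$ satisfies $\chi^\circ$ on both sides, and $\Gamma\to\Delta\to Q$ is the triangle of Proposition~\ref{prop:diagonal}. We will show that each side of $F$ consists of the complexes of bimodules that are both left and right local.

\subsection{Tensoring with torsion}

\begin{proposition}\label{prop:vanishing}
Let $M$ be a complex of left $A$-modules and $N$ a complex of right $A$-modules.
\begin{enumerate}
\item $\Gamma\otimes M$ and $N\otimes\Gamma$ are torsion.
\item If $\Rw_A$ is continuous, $Q\otimes M$ is local. If $\Rw_{A^\op}$ is continuous, $N\otimes Q$ is local.
\item If $\Rw_A$ is continuous, $N$ is local and $M$ is torsion, then $N\otimes M=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each claim in (1) and (2) holds for the generators $A(u)$, and is preserved by shifts, cones and coproducts.

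For (3), the triangle $\Gamma\otimes M\to M\to Q\otimes M$ shows that the local complex $Q\otimes M$ is torsion, hence zero. The morphism $N\otimes\Gamma\to N$ vanishes by (1), so $N$ is a summand of $N\otimes Q$. Therefore $N\otimes M$ is a summand of $N\otimes Q\otimes M=0$.
\end{proof}

\begin{corollary}\label{cor:kill}
Assume \textup{(C)}, and let $P$ be a left local complex of bimodules. Then $P$ is right local if and only if $P\otimes T$ is torsion for every torsion complex $T$ of $A$-modules.
\end{corollary}

\begin{proof}
If $P$ is right local, then $P\otimes T=0$ by Proposition~\ref{prop:vanishing}(3). Conversely, taking $T=\Gamma_{u,*}$ shows that $P\otimes\Gamma$ is left torsion. So $P\otimes\Gamma\to P$ vanishes by Lemma~\ref{lem:onesided}. Then $P$ is a summand of $P\otimes Q$, which is right local by Proposition~\ref{prop:vanishing}(2).
\end{proof}

\subsection{Sheaves on the product}

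Fix an integer $v_0$ and homogeneous elements $b_1,b_2,\ldots$ of $B$ of positive weight. For a $B$-module $E$, put
\[
\theta E=\colim\bigl(E_{v_0}\xrightarrow{b_1}E_{v_1}\xrightarrow{b_2}E_{v_2}\to\cdots\bigr),
\]
where $v_n-v_{n-1}$ is the weight of $b_n$. We call such a functor $\theta$ a \textbf{telescope}. It is exact and continuous, and it kills torsion modules. It takes bimodules to right $A$-modules, and torsion bimodules to torsion modules.

A module killed by every telescope is torsion. Indeed, if a homogeneous element $x$ is not torsion, then neither is $b_1x$ for one of the finitely many homogeneous generators $b_1$ of $B$. Repeating this gives a telescope in which $x$ survives.

\begin{proposition}\label{prop:product}
A local complex of bimodules is both left and right local. If \textup{(C)} holds, the converse is true as well.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:onesided}. For the second, let $T$ be torsion, and take a triangle $T'\to T\to T''$ with $T'$ right torsion and $T''$ right local. Then $T''$ is torsion, so $\theta T''$ is torsion for every telescope $\theta$. But $\theta T''$ is a homotopy colimit of the local complexes $T''_{*,v_n}$, so it is also local, by (C). Hence $\theta T''=0$ for every $\theta$, and $T''$ is left torsion. By Lemma~\ref{lem:onesided}, a complex that is both left and right local is right orthogonal to $T'$ and $T''$, and so to $T$.
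\end{proof}

\subsection{The quasi-equivalence}

Write $\cX_A=\hinj(\QGr A)$, and likewise $\cX_B$ and $\cX_C$. The next proposition is formal, and uses neither $\chi^\circ$ nor (C). It adapts \cite[Theorem 7.2]{To}.

\begin{proposition}\label{prop:formal}
The dg-category $\RHom_c(\cX_A,\cX_B)$ is quasi-equivalent to the full dg-subcategory of $\hinj(\Gr C)$ of those left local $P$ such that $P\otimes T$ is torsion for every torsion $T$. The quasi-functor $G$ corresponding to $P$ satisfies $G\pi_A\cong\pi_B(P\otimes-)$, naturally in $P$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:toen}, composition with $\omega_B$ identifies $\RHom(\cA,\cX_B)$ with the left local complexes of bimodules. Let $\cD_A=\hproj(\cA)$, an enhancement of $\D(\Gr A)$ containing $\cA$. We claim that restriction
\[
r\colon\RHom_c(\cD_A,\cX_B)\to\RHom(\cA,\cX_B)
\]
is a quasi-equivalence, with inverse $e(P)=\pi_B(P\otimes-)$. Both sides are pretriangulated, so we may check this on homotopy categories.

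We have $re\cong\id$, because $P\otimes A(u)=P_{u,*}$ and $\pi_B\omega_B\cong\id$. Now let $K\in\RHom_c(\cD_A,\cX_B)$. Represent $\omega_BK$ by a dg-functor $H$ from $\cD_A$ to complexes of $B$-modules, and let $P$ be the restriction of $H$ to $\cA$. An element $m\in M_{-u}$ is a morphism $A(u)\to M$, so $x\otimes m\mapsto\pm H(m)(x)$, with the Koszul sign, defines a morphism
\[
P\otimes M\to H(M).
\]
It is natural in $M$ and $H$, and invertible for $M=A(u)$. Applying $\pi_B$ gives a morphism $er(K)\to K$ of continuous quasi-functors that is invertible on generators, hence invertible. This proves the claim.

By Theorem~\ref{thm:drinfeld}, composition with $\pi_A$ identifies $\RHom(\cX_A,\cX_B)$ with the quasi-functors on $\cD_A$ that kill torsion complexes. Since $\pi_A$ is continuous and essentially surjective, $G$ is continuous if and only if $G\pi_A$ is. Finally, $e(P)$ kills $T$ exactly when $P\otimes T$ is torsion.
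\end{proof}

We can now prove part (1) of Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
If $A$ satisfies \textup{(C)} and $\chi^\circ$ on both sides, there is a quasi-equivalence
\[
F\colon\cX_C\to\RHom_c(\cX_A,\cX_B)
\]
with $H^0(F(P))\cong\Phi_P$, naturally in $P$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:product}, $\omega_C$ identifies $\cX_C$ with the full dg-subcategory of $\hinj(\Gr C)$ of complexes that are both left and right local. By Corollary~\ref{cor:kill}, this is the dg-subcategory in Proposition~\ref{prop:formal}. We obtain a quasi-equivalence $F$ with
\[
H^0(F(P))\circ\pi_A\cong\pi_B(\Rw_CP\otimes-).
\]
Precomposing with $\Rw_A$ gives $H^0(F(P))\cong\Phi_P$.
\end{proof}

The Morita statements of \cite{BF} follow. The equivalence with the Segre product below is due to Van Rompay \cite{VR} under Noetherian hypotheses, which were removed in \cite{BF}.

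\begin{corollary}
Keep the hypotheses of Theorem~\ref{thm:main}. If $\D(\QGr A)$ and $\D(\QGr B)$ are equivalent as $k$-linear triangulated categories, then some $\Phi_P$ is an equivalence. If $A$ and $B$ are generated in weight one, then $\QGr C\simeq\QGr S$ for the Segre product $S=\bigoplus_nC_{n,n}$, so $P$ may be regarded as an object of $\D(\QGr S)$.
\end{corollary}

\begin{proof}
The derived category of a Grothendieck category has a unique dg-enhancement, by \cite[Theorem A]{CS2}, which extends \cite{LO}. So there is a quasi-equivalence $\cX_A\to\cX_B$. It is continuous, hence isomorphic to some $F(P)$.

The exact functor $\delta P=\bigoplus_nP_{n,n}$ from $\Gr C$ to $\Gr S$ has a right adjoint, which is fully faithful because $\delta(C(n,n))=S(n)$. So $\pi_S\delta$ is a quotient functor \cite[III.2]{Ga}, and it suffices to find its kernel. If $P$ is torsion, so is $\delta P$. Conversely, let $\delta P$ be torsion and let $x\in P_{u,v}$, say with $u\leq v$. The finite-dimensional subspace $xA_{v-u}$ of $\delta P$ is killed by some $S_n$. Then $x$ is killed by $A_{\geq v-u+n}\otimes_kB_{\geq n}$, so $P$ is torsion.
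\end{proof}

\subsection{Necessity of the continuity condition}

It remains to prove part (2) of Theorem~\ref{thm:intro}, which was not used above. We need only a weak consequence of the existence of $F$.

\begin{proposition}\label{prop:converse}
Let $\dim_kB=\infty$. Suppose that every $\Phi_P$ is continuous, and that for every $G\in\RHom_c(\cX_A,\cX_B)$ the functor $H^0(G)$ is isomorphic to some $\Phi_P$. Then $A$ satisfies \textup{(C)}.
\end{proposition}

\begin{proof}
We first treat $\Rw_A$. The module $B$ is not torsion, so we can fix a telescope with $\theta B\neq0$. Let $N$ be a local complex of right $A$-modules, and put $P=L(B\otimes_kN)$. The morphism $\theta B\otimes_kN\to\theta P$ has torsion cone, so a split epimorphism $\theta B\otimes_kN\to N$ factors through it. Thus $N$ is a summand of $\theta P$. Now $\theta$ descends to a continuous functor on $\D(\QGr B)$, and
\[
\theta\,\Phi_{\pi P}(\pi M)\cong\theta P\otimes LM.
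\]
It follows that $M\mapsto N\otimes LM$ is continuous. Taking $N=Q_{*,v}$ for all $v$, we see that $M\mapsto Q\otimes LM$ is continuous. By Proposition~\ref{prop:vanishing}(1), the first morphism in
\[
LM\to Q\otimes LM\to L(Q\otimes LM)
\]
has torsion cone, so the composite is invertible. Hence $L$ is a retract of a continuous functor, and $\Rw_A$ is continuous. In particular, Proposition~\ref{prop:vanishing}(3) is now available.

For $\Rw_{A^\op}$, let $N$ be a coproduct of local complexes of right $A$-modules, and let $Y$ be the cone of $N\to LN$. We must show that the torsion complex $Y$ is zero. Put $E=B\otimes_kY$. By Proposition~\ref{prop:vanishing}(3), $E\otimes-$ kills torsion complexes. So by Theorem~\ref{thm:drinfeld}, $\pi_B(E\otimes-)$ descends to a continuous quasi-functor on $\cX_A$, which by assumption induces $\Phi_{\pi P}$ for some local $P$. As $P$ is right local, $P\otimes-$ also kills torsion complexes. Therefore
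\[
\pi_B(P\otimes-)\cong\pi_B(E\otimes-)\quad\text{on }\D(\Gr A).
\]
Restrict both functors to $\cA$, take $H^i$, and apply $\omega_B$. The result is a bimodule that receives morphisms from $H^i(P)$ and $H^i(E)$, each with left torsion kernel and cokernel. Since $H^i(E)$ is right torsion, $H^i(P)$ is torsion. So $P$ is both torsion and local, hence zero. Then $\pi B\otimes_kY_u=\pi_B(E\otimes A(u))=0$ for all $u$, and $Y=0$.
\end{proof}

Condition (C) has concrete consequences. Suppose that $A$ is Noetherian on both sides and that $\uExt^i_A(k,A)=\uExt^i_{A^\op}(k,A)=0$ for all $i$. Then $A$ is delightful. The complex $X$ of Lemma~\ref{lem:chi} is zero, since its lowest nonzero cohomology would have no socle. So $A$ is local, and (C) would make every complex local, including $k$. Thus the assertion of \cite{BF} for all delightful couples implies that no such algebra exists, a statement for which we know no proof. By Theorem~\ref{thm:intro}, that assertion is equivalent to a positive answer to the following question.

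\begin{question}
Let $A$ be a connected graded algebra that is Noetherian on both sides and satisfies $\chi^\circ$ on both sides. Is $\pi A$ compact in $\D(\QGr A)$?
\end{question}

\end{document}
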